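\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{pro}{Problem}[section]
\numberwithin{equation}{section}
\def\S{\mathbb S}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\X{\mathcal X}
\def\I{\mathcal I}
\def\Om{\Omega}
\def\D{\nabla}
\def\p{\partial}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Limiting shapes without symmetry]{Limiting shapes of the $L_p$-Minkowski problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Wang and Zhu showed that regular polytopes are limits, as $p\to-\infty$, of solutions of the $L_p$-Minkowski problem with symmetric data. We drop the symmetry. For every density on $\S^n$ lying between positive constants and every $m\ge n+2$, we find solutions which approach the isoperimetric polytopes with $m$ facets. For continuous densities, every sequence of solutions sub-converges to a body satisfying a centroid condition, and this condition characterizes the limits if a vanishing perturbation of the equation is allowed. A polytope satisfying the condition is a limit for a generic continuous density. If it is nondegenerate, it is a limit up to rotation for every continuous density. Nondegeneracy cannot be omitted.
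\end{abstract}

\maketitle

\section{Introduction}

The $L_p$-Minkowski problem of Lutwak \cite{Lu} asks for a convex body $\Om\subset\R^{n+1}$ whose support function $h>0$ satisfies
\begin{equation}\label{eq}
\det(\D^2h+hI)=fh^{p-1}\quad\text{on }\S^n .
\end{equation}
We understand \eqref{eq} in Aleksandrov's sense, $S_\Om=fh^{p-1}\sigma$, where $S_\Om$ is the surface area measure and $\sigma$ is the spherical Lebesgue measure. The function $f$ is always measurable, with
\begin{equation}\label{fc}
0<c_1\le f\le c_2 .
\end{equation}

In the super-critical range $p<-n-1$, a solution exists by the work of Guang, Li and Wang \cite{GLW}. For $f\equiv1$, non-spherical solutions with prescribed symmetries were found by Andrews \cite{A00} and by Andrews and Rajpal \cite{AR}, and Rajpal \cite{Ra} bounded all solutions independently of $p$. Special densities with many solutions were constructed in \cite{HLW}.

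We call a Hausdorff limit of solutions with $p=p_j\to-\infty$ a \emph{limiting shape} for $f$. For $n=1$ and $f\equiv1$, Andrews \cite{A03} showed that the limiting shapes are the disc and the regular polygons. Du, Wang and Zhu \cite{DWZ} treated all dimensions when $f$ is invariant under a finite group whose orbits all have full-dimensional convex hulls. They obtained a limiting shape which is a \emph{tangential} polytope, that is, a polytope circumscribed about $\S^n$. They also obtained any given regular tangential polytope, provided $f$ has all of its symmetries. For even measures with finite support, the limit $p\to-\infty$ was analysed by Feng, Hu and Shan \cite{FHS}.

The solutions in \cite{DWZ} are maximizers in a symmetric class, and without symmetry the functional used there is unbounded above. Two questions remain.

\begin{pro}\label{problem}
(i) Are there polytopal limiting shapes when $f$ has no symmetry?\\
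(ii) Which convex bodies can be limiting shapes?
\end{pro}

Let $\mathcal P_m$ be the set of polytopes of least volume among the tangential polytopes with at most $m$ facets. By results of Lindel\"of \cite{Li} and Minkowski \cite{Mi}, they have exactly $m$ facets and solve the isoperimetric problem for polytopes with $m$ facets (Lemma \ref{Lind}). Our first theorem answers (i).

\begin{theo}\label{t1}
Let $f$ satisfy \eqref{fc} and let $m\ge n+2$. For all sufficiently negative $p$, equation \eqref{eq} has a solution $\Om^{(p)}$ such that $\dist(\Om^{(p)},\mathcal P_m)\to0$ as $p\to-\infty$. In particular, the number of solutions tends to infinity as $p\to-\infty$.
\end{theo}

For $n=1$ the set $\mathcal P_m$ consists of the regular $m$-gons, so Andrews's sequence of polygons has a counterpart for every dimension and every $f$. The set $\mathcal P_{n+2}$ consists of the regular simplices. For $n=2$, the sets $\mathcal P_6$ and $\mathcal P_{12}$ consist of the cubes and the regular dodecahedra \cite{FT}.

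We turn to (ii). Call a convex body $K$ with outer normal $\nu$ \emph{balanced} if
\begin{equation}\label{bal}
\int_{\p K}\phi(\nu(z))\,(z-\nu(z))\,d\mathcal H^n(z)=0,\qquad\forall\,\phi\in C(\S^n).
\end{equation}
A polytope is balanced exactly when every facet touches $\S^n$ at its centroid. This is Lindel\"of's necessary condition in the isoperimetric problem. The unit ball $B_1$ and its circumscribed right circular cylinder are also balanced.

\begin{theo}\label{t2}
Let $f$ be continuous. Consider the equations
\begin{equation}\label{eqphi}
\det(\D^2h+hI)=f\,(h/\varphi_j)^{p_j-1},
\end{equation}
where $p_j\to-\infty$ and $\varphi_j\to1$ in the Lipschitz norm, for instance $\varphi_j\equiv1$.
\begin{itemize}
\item[(1)] Every sequence of solutions sub-converges to a balanced body.
\item[(2)] Every balanced body is a limit of solutions, for suitable $p_j$ and $\varphi_j$.
\end{itemize}
\end{theo}

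\begin{coro}\label{c1}
Let $f$ be continuous. As $p\to-\infty$, we have $\min h\to1$ uniformly over the solutions of \eqref{eq}, and the supremum of $\max h$ over these solutions tends to $n+1$. If $n=1$, the limiting shapes are, up to rotation, exactly the unit disc and the regular tangential polygons.
\end{coro}

Next we prescribe the polytope and leave the equation unperturbed. Let $\mathcal S\subset O(n+1)$ be a finite group, possibly trivial. An $\mathcal S$-invariant tangential polytope $T$ is \emph{$\mathcal S$-stable} if every nearby $\mathcal S$-invariant tangential polytope with the same number of facets is congruent to $T$ or has larger volume.

A polytope is determined up to translation by its area vectors, the products of the facet areas and the facet normals. Balanced polytopes are critical points of the isoperimetric ratio as a function of these vectors (Lemma \ref{grad}). We call a balanced polytope \emph{nondegenerate} if this function is $C^2$ nearby and the kernel of its Hessian comes only from rotations and dilations.

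\begin{theo}\label{t3}
In each of the following cases there are, for all sufficiently negative $p$, a solution $\Om^{(p)}$ of \eqref{eq} and a rotation $R_p$ such that $R_p\Om^{(p)}\to T$ as $p\to-\infty$.
\begin{itemize}
\item[(1)] $T$ is $\mathcal S$-stable and $f$ is $\mathcal S$-invariant. Here $R_p$ lies in the identity component of the centralizer of $\mathcal S$.
\item[(2)] $T$ is balanced and nondegenerate, and $f$ is continuous.
\end{itemize}
\end{theo}

A regular polytope is stable for its symmetry group, since the facet normals cannot move, and the centralizer of that group is $\{\pm I\}$. So (1) contains \cite[Theorem 1.2]{DWZ}. Part (2) applies, for example, to the cube in every dimension. The rotations cannot be dropped (Remark \ref{rot}). The last theorem shows what happens without nondegeneracy.

\begin{theo}\label{t4}
\begin{itemize}
\item[(1)] For every $f$ in a residual set of positive continuous functions, a polytope is a limiting shape for $f$ if and only if it is balanced.
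\item[(2)] There are a balanced polytope $T\subset\R^3$ and a positive $f\in C^\infty(\S^2)$ such that no rotated copy of $T$ is a limiting shape for $f$.
\end{itemize}
\end{theo}

For $n\ge2$ we do not decide which degenerate polytopes, or which non-polytopal balanced bodies, are limiting shapes for a given density such as $f\equiv1$.

Our solutions are saddle points. We maximize with approximate area vectors held fixed, and then use a min-max argument in these vectors. The ascent is a constrained version of the iteration of curvature images, cf.\ \cite{Iv}, so \eqref{eq} is never linearized. The centroid condition comes from the same integration by parts as the barycentre condition for toric K\"ahler--Einstein metrics \cite{WZ}.

Section 2 collects geometric facts, and Section 3 proves Theorem \ref{t2}. The constrained problem is studied in Section 4 and is used in Section 5 to prove Theorems \ref{t1} and \ref{t3}. Sections 6 and 7 prove the two parts of Theorem \ref{t4}.

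\section{Balanced bodies and isoperimetric polytopes}

\subsection{Notations}
Put $N=n+1$ and $q=-p>N$. We write $|K|$ for volume, $|\mu|$ for total mass, and $\I(K)=|S_K|/(N|K|^{n/N})$. Measures converge weakly. Standard facts on convex bodies are taken from \cite{Sch}.

Let $\Theta_K$ be the image of $\mathcal H^n|_{\p K}$ under $z\mapsto(z,x)=(z,\nu(z))$. It depends continuously on $K$ \cite[Theorem 4.2.1]{Sch}, and the divergence theorem gives
\begin{equation}\label{div}
\int z\otimes x\,d\Theta_K=|K|\,I .
\end{equation}
If $S_K$ is absolutely continuous, then $z=\D h_K+h_Kx$ holds $\Theta_K$-almost everywhere.

Let $\M$ be the set of finite measures on $\S^n$ which are centred, $\int x\,d\mu=0$, and whose support spans $\R^N$. By Minkowski's theorem, each $\mu\in\M$ is the surface area measure of a unique body $K_\mu$ with centroid $0$, and $K_\mu$ depends continuously on $\mu$. Set
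$$
W(\mu)=N|K_\mu|^{n/N},\qquad \Om_\mu=K_\mu/(N|K_\mu|),\qquad h_\mu=h_{\Om_\mu}.
$$
Let $\Theta_\mu$ be the multiple of $\Theta_{\Om_\mu}$ whose $x$-marginal is $\mu$. We have $\int h_\mu\,d\mu=1$, and Minkowski's inequality gives
\begin{equation}\label{mink}
\int h_\mu\,d\mu'\ge\frac{W(\mu')}{W(\mu)}\ge1+\log W(\mu')-\log W(\mu).
\end{equation}
The first inequality is strict unless $\mu'$ is a multiple of $\mu$. Define
$$
A(\mu)=\inf_{0<g\in C(\S^n)}\Big\{\int g\,d\mu+\frac1q\int fg^{-q}d\sigma\Big\},\qquad E(\mu)=A(\mu)-\log W(\mu),
$$
\begin{equation}\label{G}
G(\mu)=|\mu|-\log W(\mu)=|\mu|-\log|\mu|+\log\I(K_\mu).
\end{equation}
The functional $A$ is concave and upper semicontinuous. By convexity in $g$, the infimum is attained at $g$ if and only if $\mu=fg^{-q-1}\sigma$. Taking $g=1$ gives
\begin{equation}\label{EG}
E\le G+q^{-1}\textstyle\int f\,d\sigma .
\end{equation}

We shall use three elementary observations.
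\begin{itemize}
\item[(O1)] A Lipschitz function $g\ge0$ with $\int g^{-q}d\sigma<\infty$ is positive.
\item[(O2)] Let $f_j$ satisfy \eqref{fc}, $q_j\to\infty$, and let the positive continuous functions $g_j$ tend uniformly to $g$. If $\mu_j=f_jg_j^{-q_j-1}\sigma\to\mu$, then $g\ge1$ on $\S^n$ and $g=1$ on $\supp\mu$. On compact subsets of $\{g>1\}$, the measure $\mu_j$ is exponentially small in $q_j$.
\item[(O3)] If $\Om$ solves \eqref{eq} or \eqref{eqphi} with $cf$ in place of $f$, then $c^{-1/(q+N)}\Om$ solves it with $f$. This factor tends to $1$ as $q\to\infty$ if $\log c$ stays bounded.
\end{itemize}

\subsection{Balanced bodies}

\begin{lemm}\label{lbal}
If $K$ is balanced, then $h_K=1$ on $\supp S_K$ and $B_1\subset K\subset NB_1$. A balanced simplex is regular. A balanced planar body is the unit disc or a regular polygon.
\end{lemm}

\begin{proof}
Test the $k$-th component of \eqref{bal} with $x_k\phi$ and sum over $k$. This gives $h_K=1$ on $\supp S_K$. So $K$ is the intersection of the half-spaces $\{z\cdot x\le1\}$, $x\in\supp S_K$, and $|S_K|=N|K|$. By \eqref{bal} and \eqref{div}, $\int x\otimes x\,dS_K=|K|I$. For $y\in K$ we get
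$$0\le\int(1-y\cdot x)(|y|+y\cdot x)\,dS_K=|K|\,|y|\,(N-|y|).$$
For a simplex with $S_K=|S_K|\sum a_i\delta_{u_i}$, the same identities show that the $N+1$ vectors $\sqrt{a_i}(\sqrt N u_i,1)$ are orthonormal. Hence $u_i\cdot u_k=-1/N$ for $i\ne k$.

In the plane, suppose that $\supp S_K$ has a gap of angle $\theta$ with endpoint $u$. The edge with normal $u$ extends a distance $\tan(\theta/2)$ to one side of $u$, hence also to the other side. So the next gap has angle $\theta$ too, and $K$ is regular.
\end{proof}

The next lemma is Gromov's transport proof of the isoperimetric inequality, with the Brenier map as in \cite{FMP}, together with a compactness argument.

\begin{lemm}\label{transport}
Let $K_j,L_j\to K$ be convex bodies with $|K_j|=|L_j|$. There are measurable maps $y_j:\p K_j\to L_j$ with $\|y_j(z)-z\|_{L^\infty}\to0$ and $\int_{\p K_j}y_j\cdot\nu\ge N|K_j|$.
\end{lemm}

\begin{proof}
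By \cite{Br,Mc} there is a convex function $u_j$ on $\R^N$, with all subgradients in $L_j$, whose gradient pushes Lebesgue measure on $K_j$ to that on $L_j$. This gradient is unique on $K_j$, and $\det D^2u_j=1$ almost everywhere there. Thus $\Delta u_j\ge N$ in the interior of $K_j$. Mollify $u_j$, apply the divergence theorem, and let $y_j$ be a weak$^*$ limit of the mollified gradients on $\p K_j$. This gives the inequality.

Up to constants, $u_j$ sub-converges locally uniformly to some $u$, and $u=|z|^2/2$ on $K$ by uniqueness. If $z\in K$ and $y\in\p u(z)$, then $y\in K$. Differentiating along $[z,y]$ gives $z\cdot(y-z)\ge y\cdot(y-z)$, so $y=z$. Since limits of subgradients of $u_j$ are subgradients of $u$, the uniform convergence follows.
\end{proof}

\subsection{Polytopes}

\begin{lemm}[Lindel\"of, Minkowski]\label{Lind}
If $P$ is a polytope and $T$ is the tangential polytope with the same facet normals, then $\I(P)\ge\I(T)=|T|^{1/N}$, with equality only if $P$ is homothetic to $T$. The set $\mathcal P_m$ is nonempty and compact, and its elements have exactly $m$ facets.
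\end{lemm}

\begin{proof}
The first claim is Minkowski's inequality for $|S_P|=\int h_T\,dS_P$. Convex bodies of bounded volume containing $B_1$ are uniformly bounded, which gives existence and compactness. Cutting off a vertex by a tangent hyperplane lowers the volume and adds one facet.
\end{proof}

Let $\E_m=\{w\in(\R^N)^m:\sum w_i=0\}$, and let $\xi^\circ$ denote the orthogonal projection of $\xi\in(\R^N)^m$ onto $\E_m$. We only consider those $w$ whose directions $v_i=w_i/|w_i|$ are defined, distinct and span $\R^N$. Then $S_w=\sum|w_i|\delta_{v_i}\in\M$, and we write $G(w),\Om_w,\dots$ for the objects attached to $S_w$. Let $F_i(w)$ be the facet of $\Om_w$ with normal $v_i$, and $o_i(w)$ its centroid.

For a tangential polytope $T$ with labelled normals $u_i$, define $w^T$ by $S_{w^T}=S_T/|S_T|$. Then $\Om_{w^T}$ is a translate of $T$. Note that $h_T>1$ away from the $u_i$.

\begin{lemm}\label{grad}
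The function $G(w)$ is $C^1$, and $\D G(w)=(v_i-o_i(w))_i^\circ$.
\end{lemm}

\begin{proof}
Let $w,w'\to w^0$, and let $L,L'$ be the dilates of $K_w,K_{w'}$ of volume one. Take $y:\p L\to L'$ from Lemma \ref{transport}, and let $\bar y_i\in L'$ be its mean over the $i$-th facet. Then $\bar y_i\to W(w^0)o_i(w^0)$ and $\sum\bar y_i\cdot w_i\ge W(w)$. Hence
$$W(w')=\sum h_{L'}(w_i')\ge W(w)+\sum\bar y_i\cdot(w_i'-w_i).$$
Exchanging $w$ and $w'$, we obtain $\D\log W=(o_i)^\circ$.
\end{proof}

So $w^T$ is a critical point of $G$ when $T$ is balanced. By \eqref{G}, nondegeneracy means that the kernel of $D^2G(w^T)$ is the tangent space of the orbit $SO(N)w^T$.

Suppose that $T$ is balanced and simple. The Hessian of the volume in the support numbers has only translations in its kernel \cite[Appendix]{Iz}. So $w$ is a smooth coordinate for the nearby polytopes modulo translation, and $G$ is smooth. By Lemma \ref{grad}, an element of $\ker D^2G(w^T)$ is a variation for which, after a translation, each centroid has the same velocity $t_i\perp u_i$ as the normal $u_i$. The support numbers are then stationary. If $\theta_{ik}$ is the angle between $u_i$ and $u_k$, a ridge $F_i\cap F_k$ of $T$ moves outward in $F_i$ with speed $(t_i\cos\theta_{ik}-t_k)\cdot z/\sin\theta_{ik}$. Therefore
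\begin{equation}\label{lin}
\mathcal H^n(F_i)\,t_i=\sum_{F_k\text{ adjacent to }F_i}\ \int_{F_i\cap F_k}\frac{(t_i\cos\theta_{ik}-t_k)\cdot z}{\sin\theta_{ik}}\,(z-u_i)\,d\mathcal H^{n-1}.
\end{equation}

\begin{exam}
For $T=[-1,1]^N$, write the velocity of $\pm e_a$ as $\sum_{b\ne a}(\alpha_{ab}\pm\beta_{ab})e_b$. Then \eqref{lin} reads $\beta_{ab}=-\beta_{ba}$ and $3\alpha_{ab}+\sum_{c\ne a,b}\alpha_{cb}=0$. Hence $\alpha=0$, and the cube is nondegenerate.
\end{exam}

\begin{exam}\label{prism}
For $|s|<1/3$, let $T_s\subset\R^3$ be the tangential polytope with normals $\pm e_3$ and
$$u_k=\big(\sqrt{1-s^2}\cos\tfrac{k\pi}3,\ \sqrt{1-s^2}\sin\tfrac{k\pi}3,\ (-1)^ks\big),\qquad k\in\mathbb Z_6 .$$
Its section at height $t\in[-1,1]$ has area $2\sqrt3(1-3s^2t^2)/(1-s^2)$, so $|T_s|=4\sqrt3$ for all $s$. By symmetry the horizontal facets have centroids $\pm e_3$, and the other facets have centroids $u_k+c\,\p_su_k$ with $c$ independent of $k$. Since $\p_s|T_s|=-c\sum\mathcal H^2(F_k)|\p_su_k|^2$, we get $c=0$. Thus every $T_s$ is balanced.

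At the hexagonal prism $T_0$, put $\tau_k=e_3\times u_k$ and $t_k=\alpha_k\tau_k+\beta_ke_3$, and let $t_\pm$ be the velocities of $\pm e_3$. Then \eqref{lin} becomes
\begin{gather*}
2\alpha_k-\alpha_{k-1}-\alpha_{k+1}=-\tfrac16(t_++t_-)\cdot\tau_k,\\
2\beta_k+\beta_{k-1}+\beta_{k+1}=-\tfrac32(t_+-t_-)\cdot u_k,\qquad
3t_\pm=\mp\sum\beta_ku_k-\tfrac19\sum\alpha_k\tau_k .
\end{gather*}
The first equation gives $\sum\alpha_k\tau_k=-\frac12(t_++t_-)$, and then the third gives $t_++t_-=0$. So $\alpha_k$ is constant and $\beta_k=-t_+\cdot u_k+(-1)^k\beta$. The kernel has dimension at most four. It therefore equals the tangent space of the four-dimensional critical manifold $\{Rw^{T_s}\}$.
\end{exam}

\section{Limiting bodies and proof of Theorem \ref{t2}}

\begin{proof}[Proof of (1) in Theorem \ref{t2}]
We drop the index $j$. Put $g=h/\varphi$ and $V=|\Om|$, so that $S=S_\Om=fg^{-q-1}\sigma$ and $NV=\int f\varphi g^{-q}d\sigma$.

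\emph{Step 1.} We bound $V$ from below by the volume product, as in \cite{Ra}. By John's theorem, $\Om$ lies in an ellipsoid centred at $0$ of volume at most $(2N)^NV$. Taking polars gives $\int h^{-N}d\sigma\ge c/V$. By Jensen's inequality $V\ge c\,(c/V)^{q/N}$, so $V\ge c$.

\emph{Step 2.} We claim that, uniformly over smooth tangent fields $X$,
\begin{equation}\label{ibp}
\Big|\int X\cdot\D h\,dS\Big|\le o(1)\Big(\int|X\cdot\D h|\,dS+\|X\|_{C^1}V\Big).
\end{equation}
Given $\ep>0$, choose a smooth $\tilde f$ with $|\tilde f-f|\le\ep f$. Replacing $f$ by $\tilde f$ changes the left side by at most $\ep\int|X\cdot\D h|\,dS$. Since $\D h=\varphi\D g+g\D\varphi$,
$$
\int X\cdot\D h\,\tilde fg^{-q-1}d\sigma=\int g^{-q}\Big(\frac1q\dv(\tilde f\varphi X)+\tilde fX\cdot\D\varphi\Big)d\sigma=o(1)\|X\|_{C^1}V .
$$
This proves \eqref{ibp}.

\emph{Step 3.} Let $R=\max h=h(e)$. Since $\Om$ contains the segment $[0,Re]$, its projection onto $e^\perp$ has area at most $NV/R$. Hence $\int|x\cdot e|\,dS\le2NV/R$. Take $X=(x\cdot e)(e-(x\cdot e)x)$. Then
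$$X\cdot\D h=(x\cdot e)(z\cdot e)-h\,(x\cdot e)^2,\qquad\int|X\cdot\D h|\,dS\le3NV .$$
By \eqref{div} and \eqref{ibp}, $\int h(x\cdot e)^2dS=(1+o(1))V$. The set $\{h>2\}$ contributes $o(1)$ to this integral, and its complement contributes at most $4NV/R$. By Step 1, $R\le4N+o(1)$.

So $\Om$ sub-converges to a convex body $K$, and $h_K=1$ on $\supp S_K$ by (O2). Apply \eqref{ibp} to $X=\phi\,(e-(x\cdot e)x)$, with $\phi$ smooth and $e$ arbitrary. In the limit, $\int\phi(x)(z-h_K(x)x)\,d\Theta_K=0$, which is \eqref{bal}.
\end{proof}

\begin{rema}\label{rot}
Let $f\in C^1$ and let $B$ be a skew matrix. By \eqref{div}, solutions of \eqref{eq} satisfy $\int\D h\cdot Bx\,dS=0$. Hence $\int h^p\,\D f\cdot Bx\,d\sigma=0$, a case of the Chou--Wang identity \cite{CW}. So every limiting shape satisfies $\int\D\log f\cdot Bx\,dS_K=0$. A given polytope violates this for some $B$ if $\D f\ne0$ at exactly one of its normals.
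\end{rema}

For the converse, let $\|\cdot\|_*$ be the norm dual to $\|\phi\|_{\rm Lip}=\|\phi\|_\infty+\|\D\phi\|_\infty$. It metrizes weak convergence of positive measures.

\begin{lemm}\label{super}
Let $K$ be balanced and $\mu_0=S_K/|S_K|$. Then $G(\mu)\le G(\mu_0)+o(\|\mu-\mu_0\|_*)$ as $\mu\to\mu_0$ in $\M$.
\end{lemm}

\begin{proof}
Choose $L$ homothetic to $K_\mu$ with $|L|=|K|$ and $L\to K$. Take $y:\p K\to L$ from Lemma \ref{transport}, and let $\bar y(x)\in L$ be its conditional mean given $\nu=x$. By \eqref{bal}, $|\bar y(x)-x|\le\ep$ for $\mu_0$-almost every $x$, where $\ep\to0$.

Put $L'=L\cap(1+\ep)B_1$ and $\phi=h_{L'}-1$. Since $L'\to B_1$ and $|\D h_{L'}|^2\le(1+\ep)^2-h_{L'}^2$, we have $\|\phi\|_{\rm Lip}\to0$. Since $\bar y\in L'$ and $|S_K|=N|K|$, we also have $\int\phi\,d\mu_0\ge\int\bar y\cdot x\,d\mu_0-1\ge0$. Thus
$$
\frac{W(\mu)}{W(\mu_0)}=\int h_L\,d\mu\ge|\mu|+\int\phi\,d\mu\ge|\mu|-o(\|\mu-\mu_0\|_*).
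$$
Take logarithms and use $\big||\mu|-1\big|\le\|\mu-\mu_0\|_*$.
\end{proof}

\begin{proof}[Proof of (2) in Theorem \ref{t2}]
Fix a small $\ep>0$. Choose $\delta>0$ so that every centred measure with $\|\mu-\mu_0\|_*\le\delta$ lies in $\M$ and satisfies $G(\mu)\le G(\mu_0)+\frac\ep2\|\mu-\mu_0\|_*$. Let $\mu_q$ maximize $E(\mu)-\ep\|\mu-\mu_0\|_*$ on this compact set.

For a bounded density $\rho$, pointwise minimization in $g$ gives
$$A(\rho\sigma)\ge\int f^{1/(q+1)}\rho^{q/(q+1)}d\sigma\to\int\rho\,d\sigma .$$
Testing with mollifications of $\mu_0$, we see that the maximum is at least $G(\mu_0)-o(1)$. By \eqref{EG}, $\mu_q\to\mu_0$ as $q\to\infty$.

Let $h=h_{\mu_q}$ with $q$ large. By \eqref{mink}, $\mu_q$ is a local, hence global, maximizer of the concave functional
$$H(\mu)=A(\mu)-\int h\,d\mu-\ep\|\mu-\mu_0\|_*$$
on centred measures. Now minimize $\frac1q\int fg^{-q}d\sigma+\int\phi\,d\mu_0$ over the compact set of pairs $(\zeta,\phi)$ with $\|\phi\|_{\rm Lip}\le\ep$ and $g=h-\zeta\cdot x+\phi\ge0$. At a minimizer, $g>0$ by (O1). The first variation shows that $\mu'=fg^{-q-1}\sigma$ is centred and that $\int\phi\,d(\mu'-\mu_0)=\ep\|\mu'-\mu_0\|_*$. For centred $\mu$,
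$$H(\mu)\le A(\mu)-\int g\,d\mu+\int\phi\,d\mu_0\le\frac1q\int fg^{-q}d\sigma+\int\phi\,d\mu_0,$$
with equality throughout exactly when $\mu=\mu'$. Hence $\mu_q=\mu'$.

By (O2), $g\ge1-o(1)$. So $\varphi=1-\phi/g$ satisfies $\|\varphi-1\|_{\rm Lip}\le C\ep$, and $\Om_{\mu_q}-\zeta$ solves \eqref{eqphi} with this $\varphi$, up to a constant factor. Every limit of these bodies is a translate $K+\zeta'$. By (O2), $|\zeta'\cdot x|\le\ep$ on $\supp\mu_0$, so $|\zeta'|\le C\ep$. Here $C$ depends only on $K$. Apply (O3) and let $\ep\to0$ along a diagonal sequence.
\end{proof}

\section{A constrained variational problem}

Let $Z\subset\E_m$ be a compact set of vectors $w^T$ with $T$ tangential, and let $Z_\delta$ be its closed $\delta$-neighbourhood. By compactness there is $\kappa=\kappa(Z,c_1,c_2)\in(0,1)$ such that, for all $w$ near $Z$ and all $i$:
\begin{itemize}
\item[(K1)] the centroid of $F_i(w)$ for any weight with values in $[1/c_2,1/c_1]$ has distance at least $\kappa$ from the relative boundary of $F_i(w)$;
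\item[(K2)] $\int_{F_i(w)}|z\cdot e-t|\,d\Theta_w\ge2\kappa$ whenever $t\in\R$, $|e|=1$ and $|e\cdot v_i|\le1/2$.
\end{itemize}
Fix $0<r<\kappa c_1/(8c_2)$ so small that the caps $\{|x-v_i|\le2r\}$ are disjoint. Put $U_i=\{x\in\S^n:|x-v_i|<r\}$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\chi_i=\chi(|x-v_i|/r)$, $\chi_0=1-\sum\chi_i$ and $M=\sum w_i\otimes v_i$. Define $\psi=(\psi_1,\dots,\psi_m)$ by
$$\psi_i(x)=\chi_i(x)\,x+\chi_0(x)\,(v_i\cdot M^{-1}x)\,w_i .$$
This map depends smoothly on $w$. It satisfies $\sum\psi_i=x$ and $\sum v_i\cdot\psi_i=\sum\chi_i\,v_i\cdot x$. For $w\in Z_{\delta_0}$ and $0<\eta\le\delta_0$, let
$$\X_w=\Big\{\mu\ge0:\ \int\psi\,d\mu=w,\ \ |\mu|\le|S_w|+\eta\Big\}.$$
Every $\mu\in\X_w$ is centred and satisfies $\int(1-\sum\chi_iv_i\cdot x)\,d\mu\le\eta$. The integrand is positive except at the $v_i$. Hence
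\begin{equation}\label{shrink}
\X_w\text{ shrinks to }\{S_w\}\text{ as }\eta\to0,\text{ uniformly in }w .
\end{equation}
In particular $\X_w\subset\M$ when $\delta_0$ is small.

Given $w\in Z_{\delta_0}$ and $\mu\in\M$, consider
$$
J(\xi,\lambda)=\frac1q\int fg^{-q}d\sigma+\lambda(|S_w|+\eta)-\xi\cdot w,\qquad g=h_\mu+\lambda-\xi\cdot\psi,
$$
on the set of $(\xi,\lambda)\in(\R^N)^m\times[0,\infty)$ with $g\ge0$.

\begin{lemm}\label{dual}
The function $J$ has a unique minimizer, and there $g>0$. The minimizer is continuous in $(w,\mu)$. For fixed $\eta$ and for $\mu$ in a compact set, it is bounded independently of $q$ and of $f$ satisfying \eqref{fc}. Put
$$\Lambda(w,\mu)=fg^{-q-1}\sigma,\qquad\Phi(w,\mu)=\min J+1-\log W(\mu).$$
\begin{itemize}
\item[(a)] $\Lambda(w,\mu)\in\X_w$, and $\lambda=0$ unless $|\Lambda(w,\mu)|=|S_w|+\eta$.
\item[(b)] $\Phi(w,\mu)\le E(\Lambda(w,\mu))$.
\item[(c)] If $\mu\in\X_w$, then $E(\mu)\le\Phi(w,\mu)$, with equality if and only if $\mu=\Lambda(w,\mu)$.
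\item[(d)] $\Phi$ and $\D_w\Phi$ are continuous, and for $\dot w\in\E_m$,
$$\D_w\Phi\cdot\dot w=-\xi\cdot\dot w+\lambda\sum v_i\cdot\dot w_i+\int\xi\cdot\p_{\dot w}\psi\;d\Lambda(w,\mu).$$
\end{itemize}
\end{lemm}

\begin{proof}
The set $\X_w$ contains a measure $\bar\mu$ which is a sum of multiples of $\sigma$ on small caps about the $v_i$, of radius depending only on $\eta$ and $r$. On the $i$-th cap, $\xi\cdot\psi=\xi_i\cdot x$. Since $g\ge0$,
$$J\ge\int(g-h_\mu)\,d\bar\mu\ge\int|\lambda-\xi\cdot\psi|\,d\bar\mu-C\ge c(|\xi|+\lambda)-C,$$
while $J(0,1)\le C$. Moreover $J$ is strictly convex, and it is lower semicontinuous in $(\xi,\lambda,w,\mu)$ by Fatou's lemma. Together with (O1), this gives existence, uniqueness, positivity, the bound and continuity.

Part (a) is the first order condition. For $\mu'\in\X_w$,
$$A(\mu')-\int h_\mu\,d\mu'=A(\mu')-\int g\,d\mu'+\lambda|\mu'|-\xi\cdot w\le\min J,$$
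with equality exactly when $\mu'=\Lambda(w,\mu)$. Taking $\mu'=\mu$ gives (c). Taking $\mu'=\Lambda(w,\mu)$ and using \eqref{mink} gives (b). Since the minimizer is unique and continuous, $\min J$ can be differentiated in $w$ with $(\xi,\lambda)$ held fixed. This gives (d).
\end{proof}

We call $(w,\mu)$ a \emph{constrained solution} if $\mu=\Lambda(w,\mu)$. The main lemma says that the facets of a constrained solution do not split, and no new ones appear, as $q\to\infty$.

\begin{lemm}\label{key}
Let $\delta_0$ be small and fix $\eta\in(0,\delta_0]$. Let $(w^j,\mu_j)$ be constrained solutions for exponents $q_j\to\infty$ and densities $f_j$ satisfying \eqref{fc}, with associated $\xi^j,\lambda_j,g_j$. Along a subsequence:
\begin{itemize}
\item[(a)] $w^j\to w$, $\mu_j\to S_w$, $\lambda_j=0$ and $\Phi(w^j,\mu_j)\to G(w)$;
\item[(b)] $\xi^j\to\xi$ and $g_j\to g$, where $g=1$ at the $v_i$ and $g>1$ elsewhere;
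\item[(c)] $\xi_i+v_i$ is a weighted centroid of $F_i(w)$ as in (K1). It equals $o_i(w)$ if $f_j=f$ is continuous.
\end{itemize}
\end{lemm}

\begin{proof}
\emph{Step 1. The limit identity.} We may assume that $w^j,\mu_j,\xi^j,\lambda_j$ converge to $w,\mu,\xi,\lambda$. Then $\mu\in\X_w$, and $g_j\to g=h+\lambda-\xi\cdot\psi$ with $h=h_\mu$. By (O2), $g=1$ on $\supp\mu$. We may also assume that $f_j(x)^{-1}\Theta_{\mu_j}\to b\,\Theta_\mu$, where $1/c_2\le b\le1/c_1$. If $f_j=f$ is continuous, then $b=1/f(x)$.

On compact subsets of $U_i$ we have $\D g_j=z-\xi^j_i-(g_j-\lambda_j)x$ for large $j$. For $\phi\in C_c^\infty(U_i)$, integration by parts gives $\int\phi\,g_j^{-q_j-1}\D g_j\,d\sigma=O(1/q_j)$. Let $j\to\infty$, and then let $\phi$ increase to $1$. We obtain
\begin{equation}\label{lim}
\int_{\{x\in U_i\}}\big(z-\xi_i-(1-\lambda)x\big)\,b\,d\Theta_\mu=0 .
\end{equation}

\emph{Step 2. The set $\Sigma=U_i\cap\supp\mu$ is a single point.} It is nonempty by \eqref{shrink}. Let $d\le2r$ be its diameter. For $u\in\Sigma$ we have $h(u)=\xi_i\cdot u+1-\lambda$. Multiply \eqref{lim} by $u$. Since $\lambda\ge0$ and $|\mu|\le2$,
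$$\int_{U_i}(h(u)-z\cdot u)\,b\,d\Theta_\mu=(1-\lambda)\int_{U_i}(1-x\cdot u)\,b\,d\Theta_\mu\le d^2/c_1 .$$
The integrand on the left is nonnegative. Suppose that $d>0$, and take $u,u'\in\Sigma$ with $|u-u'|\ge d/2$. Put $e=(u-u')/|u-u'|$ and $t=(h(u)-h(u'))/|u-u'|$. Then $|e\cdot v_i|\le r$, $t$ is bounded, and
$$|u-u'|\,|z\cdot e-t|\le(h(u)-z\cdot u)+(h(u')-z\cdot u').$$
Therefore $\int_{U_i}|z\cdot e-t|\,d\Theta_\mu\le4dc_2/c_1<\kappa$. For small $\delta_0$ this contradicts (K2), by \eqref{shrink} and the continuity of $\Theta_\mu$.

So $\Sigma=\{v_i'\}$. By \eqref{lim}, the point $z_i=\xi_i+(1-\lambda)v_i'$ is the $b$-weighted centroid of the facet of $\Om_\mu$ with normal $v_i'$.

\emph{Step 3. There is no mass outside the caps $U_i$.} In this step $o(1)$ refers to $\delta_0\to0$, with $r$ fixed. Put $\xi_0=M^{-1}\sum(\xi_i\cdot v_i)w_i$. Then
\begin{equation}\label{g-1}
g-1=\sum\chi_i\big[h-z_i\cdot x-(1-\lambda)(1-v_i'\cdot x)\big]+\chi_0\big[h-1+\lambda-\xi_0\cdot x\big].
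\end{equation}
By \eqref{shrink}, $h=h_w+o(1)$, $v_i'=v_i+o(1)$, and $z_i$ is within $o(1)$ of a point as in (K1). So on $\{r\le|x-v_i|\le2r\}$ the $i$-th bracket is at least $\kappa r/2-2r^2-o(1)>0$.

Next, $\Om_w$ is within $o(1)$ of $T+\zeta$ for some $w^T\in Z$ and $\zeta\in\R^N$. Hence $\xi_i\cdot v_i=\zeta\cdot v_i+\lambda+(1+\lambda)o(1)$. As $\sum w_i=0$, this gives $\xi_0=\zeta+(1+\lambda)o(1)$. The last bracket is thus $h_T-1+\lambda+(1+\lambda)o(1)$, which is positive outside $\bigcup U_i$. So $g>1$ there.

\emph{Step 4.} Now $\mu$ is supported on the points $v_i'$, and $\int\psi\,d\mu=w$ forces $\mu=S_w$. By Lemma \ref{dual}(a), $\lambda_j=0$ for large $j$. Also
$$\Phi(w^j,\mu_j)=E(\mu_j)=(1+1/q_j)\int g_j\,d\mu_j-\log W(\mu_j)\to G(w).$$
Part (c) follows from Step 2. Finally, \eqref{g-1} and (K1) give $g-1\ge\frac\kappa2|x-v_i|-\frac12|x-v_i|^2$ on $U_i$, which completes (b).
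\end{proof}

\begin{coro}\label{crit}
As $q\to\infty$, the following hold uniformly over constrained solutions. We have $\Phi=G(w)+o(1)$. If $f$ is continuous, then $\D_w\Phi=\D G(w)+o(1)$. If $q$ is large and either $\D_w\Phi=0$ or $\xi^\circ=0$, then a homothetic copy of $\Om_\mu$ solves \eqref{eq}. This copy is within $o(1)$ of the tangential polytope with normals $v_1,\dots,v_m$.
\end{coro}

\begin{proof}
The derivative $\p_{\dot w}\psi$ vanishes on $\bigcup U_i$, and its components sum to zero. So Lemmas \ref{dual}(d) and \ref{key}(a) give $\D_w\Phi=-\xi^\circ+o(1)|\xi^\circ|$. The first two claims now follow from Lemmas \ref{key} and \ref{grad}.

In the last case all $\xi_i$ equal one vector $\zeta$. Then $g=h_\mu-\zeta\cdot x$ is the support function of $\Om_\mu-\zeta$, and we apply (O3) and Lemma \ref{key}(b).
\end{proof}

\section{Min-max solutions and proof of Theorems \ref{t1} and \ref{t3}}

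Suppose that $f$ is invariant under a finite group $\mathcal S$, and let $\mathcal S$ also act on the labels $1,\dots,m$. Put
$$\E=\{w\in\E_m:\ w_{\phi(i)}=\phi w_i\ \text{ for all }\phi\in\mathcal S\text{ and all }i\}.$$
If $w\in\E$ and $\mu$ is invariant, then $\Lambda(w,\mu)$ is invariant by uniqueness, and $\D_w\Phi\in\E$.

\begin{prop}\label{minmax}
Let $Z\subset\E$ be as in Section 4, with $G=G_0$ on $Z$. Assume one of the following.
\begin{itemize}
\item[(I)] $G(w)>G_0$ for all $w\in\E\setminus Z$ near $Z$.
\item[(II)] $\mathcal S$ is trivial, $f$ is continuous, and $Z=SO(N)w^T$ with $T$ balanced and nondegenerate.
\end{itemize}
Then for all large $q$, equation \eqref{eq} has a solution whose distance from $\{T:w^T\in Z\}$ tends to zero as $q\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1. A neighbourhood of $Z$ and a vector field.} Fix a small $\delta>0$. In case (I), let
$$D=Z_\delta\cap\E,\quad D^+=\{w\in D:\dist(w,Z)=\delta\},\quad Y=(\delta-\dist(w,Z))\,\D_w\Phi .$$

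In case (II), let $\E^\pm$ be the positive and negative spaces of $D^2G(w^T)$. The group $SO(N)$ acts freely. So points near $Z$ can be written uniquely as $w=R(w^T+a+b)$ with $a\in\E^+$ and $b\in\E^-$. Let $D=\{|a|\le\delta,\,|b|\le\delta^2\}$ and $D^+=D\cap\{|a|=\delta\}$. By Taylor's formula, $G>G_0$ on $D^+$ and $G\le G_0$ on $D\cap\{a=0\}$. Moreover, $Y_0=R(a-b)$ satisfies $Y_0\cdot\D G>0$ on $D\setminus Z$. Take a cut-off $\beta$ equal to $1$ near $Z$ and supported in the interior of $D$, and put
$$Y=(\delta-|a|)\big(\beta\,\D_w\Phi+(1-\beta)Y_0\big).$$

In both cases $G\ge G_0+3\gamma$ on $D^+$ for some $\gamma>0$. Let $\X$ be the compact set of pairs $(w,\mu)$ with $w\in D$ and $\mu\in\X_w$ invariant. By \eqref{shrink} we can fix $\eta$ so that $G(\mu)\le G(w)+\gamma$ on $\X$. By \eqref{EG} and Corollary \ref{crit}, the following hold for large $q$.
\begin{itemize}
\item[(i)] $E(\mu)\le G(w)+2\gamma$ on $\X$.
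\item[(ii)] $\Phi>G_0+2\gamma$ at constrained solutions with $w\in D^+$.
\item[(iii)] At constrained solutions in $\X$ with $w\notin D^+$, either $Y\cdot\D_w\Phi>0$ or $\D_w\Phi=0$.
\end{itemize}

\emph{Step 2. An ascent map.} Fix such a $q$. There is $t_0>0$ such that $w+tY\in D$ for all $(w,\mu)\in\X$ and $0\le t\le t_0$. Put $s=Y\cdot\D_w\Phi$. By the uniform continuity of $\D_w\Phi$, there is a continuous $\tau:\R\to[0,t_0]$, vanishing exactly on $(-\infty,0]$, such that $w'=w+\tau(s)Y$ satisfies $\Phi(w',\mu)\ge\Phi(w,\mu)+s\tau(s)/2$.

Define $\Psi(w,\mu)=(w',\mu')$ with $\mu'=\Lambda(w',\mu)$. This is a continuous map of $\X$ into itself, and $w'=w$ when $w\in D^+$. By Lemma \ref{dual},
\begin{equation}\label{chain}
\Phi(w,\mu)+s\tau(s)/2\le\Phi(w',\mu)\le E(\mu')\le\Phi(w',\mu').
\end{equation}

\emph{Step 3. Linking.} Let $\pi_k(w)$ be the first component of $\Psi^{k+1}(w,S_w)$. The map $\pi_k:D\to D$ is continuous and fixes $D^+$ pointwise. In case (I) its image contains $Z$, by Brouwer degree. In case (II), for the same reason, the $\E^+$-coordinate of $\pi_k(w^T+a)$ vanishes for some $|a|<\delta$. In both cases the image of $\pi_k$ meets $\{G\le G_0\}$. By (i) and \eqref{chain}, the compact sets
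$$\{y\in\X:\ \Phi(\Psi^ky)\le G_0+2\gamma\},\qquad k=0,1,2,\dots$$
are nonempty and decreasing.

Take $y$ in their intersection, and let $y^*$ be an accumulation point of $\Psi^ky$. Along the orbit of $y^*$, the function $\Phi$ is constant and at most $G_0+2\gamma$. Equality in \eqref{chain} and Lemma \ref{dual}(c) show that $\Psi y^*$ is a constrained solution at which $s\le0$. By (ii) and (iii), $\D_w\Phi=0$ there.

Corollary \ref{crit} now gives a solution of \eqref{eq} within $o(1)$ of the tangential polytope whose normals are those of some $w\in D$. To finish, let $\delta\to0$ sufficiently slowly as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mathcal S$ be trivial, and let $Z$ consist of all $w^T$ with $T\in\mathcal P_m$, in all labellings. By \eqref{G} and Lemma \ref{Lind}, $Z$ is compact and is exactly the set of minimum points of $G(w)$. So case (I) applies. The last assertion holds because the sets $\mathcal P_m$ are compact and disjoint.
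\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Part (2) is case (II). For (1), let $\mathcal S$ act on the labels as it does on the facets of $T$. Let $Z$ be the orbit of $w^T$ under the identity component of the centralizer.

Suppose that $w\in\E$ is near $w^T$ and $G(w)\le G(w^T)$. By \eqref{G}, Lemma \ref{Lind} and stability, $w=w^{T'}$ with $T'$ congruent to $T$. The relabellings of $w^T$ lie on finitely many disjoint compact $O(N)$-orbits, so $w=Rw^T$ with $R$ near $I$. As $w$ and $w^T$ both lie in $\E$, the map $R$ commutes with $\mathcal S$. Hence $w\in Z$, and case (I) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The elements of $\mathcal P_m$ are critical for $G$. By Lemma \ref{grad}, the difference between the centroid and the normal $u_i$ of a facet is independent of $i$. It is orthogonal to every $u_i$, so it vanishes, and these polytopes are balanced. Now combine Theorems \ref{t1} and \ref{t2}(1) with Lemma \ref{lbal}. The regular tangential simplex has circumradius $N$, and $\mathcal P_m$ tends to $\{B_1\}$ as $m\to\infty$.
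\end{proof}

\section{Limiting polytopes for generic densities}

We first show that the normals near a facet concentrate at the scale $1/q$.

\begin{lemm}\label{tight}
Let the bodies $\Om_j$, with support functions $h_j$, converge to a polytope $P$. Let $F$ be a facet of $P$ whose unit normal $u$ lies in $F$, at distance at least $\kappa$ from its relative boundary. Let $U$ be a closed cap about $u$ with $h_P>1$ on $U\setminus\{u\}$. Suppose that $S_{\Om_j}=f_jh_j^{-q_j-1}\sigma$ on $U$, where $q_j\to\infty$ and $0<a\le f_j\le\Gamma a$. If $x_j$ minimizes $h_j$ on $U$, then
$$\limsup_{j\to\infty}\ q_j\int_U|x-x_j|\,dS_{\Om_j}\le C(n,\Gamma,\kappa,\operatorname{diam}F).$$
\end{lemm}

\begin{proof}
We have $x_j\to u$. The point $z_j=h_j(x_j)x_j$ is a local, hence global, subgradient at $x_j$ of the homogeneous extension of $h_j$. So $z_j\in\Om_j$. Let $\phi$ be a cut-off equal to $1$ near $u$, with small support. The mass of $U\cap\{\phi<1\}$ is exponentially small. Put
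$$Q=\int\phi(x)\,(z-z_j)\cdot(x-x_j)\,d\Theta_{\Om_j}.$$
Both $(z-z_j)\cdot x$ and $(z_j-z)\cdot x_j$ are nonnegative, and their sum is
$$(z-z_j)\cdot(x-x_j)=-x_j\cdot\D h_j+\tfrac12\big(h_j(x)+h_j(x_j)\big)|x-x_j|^2 .$$
Bound $f_j$ by $\Gamma a$ and integrate the first term by parts. This gives
\begin{equation}\label{Q}
Q\le C/q_j+C\int\phi\,|x-x_j|^2dS_{\Om_j}.
\end{equation}

Let $e_1,\dots,e_n$ be an orthonormal basis of $u^\perp$. For large $j$, each of the $2n$ balls of radius $\kappa/(8n)$ about the points $u\pm\kappa e_k/2$ has $\phi\,\Theta_{\Om_j}$-measure at least $c$. So each contains a point $y\in\Om_j$ with $(z_j-y)\cdot x_j\le CQ$. For $x\in\supp\phi$ the vector $x-x_j$ is almost orthogonal to $u$, whence
$$(z-z_j)\cdot x\ge\max_y\,(y-z_j)\cdot x\ge c|x-x_j|-CQ .$$
Integrating, we get $\int\phi|x-x_j|\,dS_{\Om_j}\le CQ$. For large $j$ the constants do not depend on $\phi$. So the last term of \eqref{Q} can be absorbed when $\supp\phi$ is small.
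\end{proof}

Let $T$ be a balanced polytope, with $w^T=(a_iu_i)$ and $\Om_{w^T}=T+\zeta^0$. We hold the normals in place by shallow wells in the density. Put
$$b_q(x)=1+\ep\min\big\{1,\ (q/L)^2\min_i|x-u_i|^2\big\}.$$

\begin{lemm}\label{pin}
Let $f_0>0$ be continuous and $\ep\in(0,1)$. There is $L>0$ with the following property. If $q_j\to\infty$ and the continuous functions $\tilde f_j$ tend uniformly to $f_0$, then for large $j$ equation \eqref{eq} with $p=-q_j$ and density $f_j=\tilde f_jb_{q_j}$ has a solution, and these solutions converge to $T$.
\end{lemm}

\begin{proof}
We use Section 4 with $Z=\{w^T\}$, $c_1=\frac12\min f_0$, $c_2=3\max f_0$ and $\eta=\delta_0$. Let $w_i^\top$ be the component of $w_i$ orthogonal to $u_i$. For a small fixed $\delta$ and large $j$, the convex set
$$D_j=\{w\in\E_m:\ |w_i\cdot u_i-a_i|\le\delta,\ \ |w_i^\top|\le a_iL/(2q_j)\ \text{ for all }i\}$$
lies in $Z_{\delta_0}$. Let $\Pi$ be the nearest point projection onto $D_j$. If $\delta_0$ is small, the closed convex hull $\mathcal C$ of the sets $\X_w$ is a compact subset of $\M$. By Schauder's theorem, the map $(w,\mu)\mapsto(\Pi(w+\xi),\Lambda(w,\mu))$ has a fixed point in $D_j\times\mathcal C$. This is a constrained solution $(w^j,\mu_j)$ with
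\begin{equation}\label{vi}
\xi^j\cdot(w'-w^j)\le0,\qquad\forall\,w'\in D_j .
\end{equation}
By Corollary \ref{crit}, it suffices to show that $(\xi^j)^\circ=0$ for large $j$. We may pass to subsequences, so we assume the conclusions of Lemma \ref{key}.

\emph{Step 1.} The limit $w$ has directions $u_i$, and $\xi_i\cdot u_i=h_w(u_i)-1$. Taking $w'=w^T$ in \eqref{vi} gives, in the limit,
$$\int h_w\,dS_{w^T}+\int h_{w^T}\,dS_w\le2 .$$
By \eqref{mink}, $w=w^T$. So the constraints involving $\delta$ are inactive for large $j$, and \eqref{vi} gives
$$\xi_i^j=\zeta^j+t_i^j\,(w_i^j)^\top,\qquad t_i^j\ge0,$$
where $t_i^j=0$ unless $|(w^j_i)^\top|=a_iL/(2q_j)$. Since $\zeta^j\cdot u_i\to h_{w^T}(u_i)-1=\zeta^0\cdot u_i$ for all $i$, we have $\zeta^j\to\zeta^0$.

\emph{Step 2.} By Lemma \ref{key}(b) and (c), Lemma \ref{tight} applies to $\Om_{\mu_j}-\xi_i^j$ on $U=\{|x-u_i|\le r/2\}$. The vector $w_i^j$ differs from $\int_Ux\,d\mu_j$ by an exponentially small amount. So its direction $v_i^j$ is within $C/q_j$ of $x_j$, and for large $j$
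\begin{equation}\label{t}
\int_U|x-v_i^j|\,d\mu_j\le C_*/q_j,\qquad C_*=C_*(T,c_1,c_2).
\end{equation}

\emph{Step 3.} Suppose that $t_i^j>0$ along a subsequence. Let $e=e_j$ be the direction of $(w_i^j)^\top$, and let $\phi$ be a cut-off supported in $U$ and equal to $1$ near $u_i$. We drop the index $j$ and integrate by parts:
$$
\int\phi\,e\cdot\D g\;b_q\,g^{-q-1}d\sigma=\frac{2\ep}L\int_{\{|x-u_i|<L/q\}}\frac{q\,e\cdot x}{L}\,(u_i\cdot x)\,\frac g{f}\,d\mu+o(1).
$$
The left side equals $\int\phi\,e\cdot(z-\xi_i-gx)\tilde f^{-1}d\Theta_\mu$. Since $T$ is balanced, this is
$$a_if_0(u_i)^{-1}\,e\cdot(\zeta^0-\xi_i)+o(1)\le o(1).$$
On the right, $g\to1$ uniformly on the domain of integration, and $q\,e\cdot x/L\ge-1$ there. Since $v_i=u_i+\frac L{2q}(e+o(1))$, this domain contains the cap $\{|x-v_i|\le L/(4q)\}$, on which $q\,e\cdot x/L\ge1/5$. By \eqref{t}, the rest of $U$ has mass at most $4C_*/L$. So the lower limit of the right side is at least
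$$\frac{2\ep}L\Big(\frac{a_i-4C_*/L}{5c_2}-\frac{4C_*}{c_1L}\Big).$$
This is positive for large $L$, a contradiction. Hence all $t_i^j$ vanish for large $j$.
\end{proof}

\begin{proof}[Proof of (1) in Theorem \ref{t4}]
For a balanced polytope $T$ and $k\in\mathbb N$, consider the positive continuous $f$ for which \eqref{eq} has a solution within $1/k$ of $T$ for some $p<-k$. Let $\mathcal O_{T,k}$ be the interior of this set in the uniform norm. Lemma \ref{pin} shows that $f_0b_q\in\mathcal O_{T,k}$ for all large $q$. Since $f_0$ and $\ep$ are arbitrary, $\mathcal O_{T,k}$ is dense.

Intersect these sets over all $k$ and over a countable dense family of balanced polytopes. The set of limiting shapes is closed, so for $f$ in the intersection it contains every balanced polytope. The converse is Theorem \ref{t2}(1).
\end{proof}

\section{A balanced polytope which is not a limit}

\begin{lemm}\label{next}
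Let $T$ be a simple balanced polytope and let $f\in C^1$. Suppose that solutions of \eqref{eq} with $q=q_j\to\infty$ converge to $T$. Then there are $w^j\to w^T$ with
$$-q_j\D G(w^j)=\big(\D\log f(u_i)+u_i\log f(u_i)\big)_i^\circ+O(1).$$
Here $O(1)$ denotes a quantity whose upper limit in norm is bounded in terms of $T$ alone.
\end{lemm}

\begin{proof}
We drop the index $j$. Take small closed caps $U_i$ about the $u_i$ on which $\max f\le2\min f$. Let $x_i$ minimize $h$ on $U_i$, and put $t_i=h(x_i)$ and $\Sigma_i=\nu^{-1}(U_i)\subset\p\Om$. By Lemma \ref{tight},
\begin{equation}\label{t7}
\int_{\Sigma_i}|\nu-x_i|\,d\mathcal H^n=O(1)/q .
\end{equation}
The rest of $\p\Om$ has exponentially small area.

The polytope $P=\bigcap\{z\cdot x_i\le t_i\}$ contains $\Om$ and tends to $T$. On $\Sigma_i$ its gauge satisfies $\|z\|_P\ge z\cdot x_i/t_i\ge1-C|\nu-x_i|$. Since $N|P|=\int_{\p\Om}\|z\|_P^{-N}z\cdot\nu$, we get $|P\setminus\Om|=O(1)/q$.

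As $T$ is simple, the normals of the facets through any boundary point are linearly independent. For each $i$, a partition of unity therefore gives a uniformly Lipschitz field $Y$ with $Y\cdot x_k=\delta_{ik}$ near the $k$-th facet of $T$, for all $k$. Apply the divergence theorem on $P\setminus\Om$ to $Y$ and to $z_lY$, $1\le l\le N$, and use \eqref{t7}. It follows that the centroid $o_i$ of the $i$-th facet of $P$ differs from that of $\Sigma_i$ by $O(1)/q$. Up to an exponentially small boundary term,
$$\int_{\Sigma_i}(z-h\nu)\,d\mathcal H^n=\int_{U_i}fh^{-q-1}\D h\,d\sigma=\frac1q\int_{U_i}h^{-q}(\D f-nfx)\,d\sigma .$$
Hence $o_i=t_ix_i+(\D\log f(u_i)+O(1))/q$.

Next, $\mathcal H^n(\Sigma_i)=\int_{U_i}fh^{-q-1}d\sigma$ is comparable to $f(u_i)t_i^{-q-1}q^{-n}$. The lower bound holds because $h$ is Lipschitz. The upper bound holds because, by \eqref{t7}, half of the integral comes from a cap of radius $C/q$. With $s=q^{n/(q+1)}\to1$, we obtain $st_i=1+(\log f(u_i)+O(1))/q$. Choose $w$ so that $\Om_w$ is a translate of $sP$, and apply Lemma \ref{grad}.
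\end{proof}

\begin{proof}[Proof of (2) in Theorem \ref{t4}]
Let $T=T_0$ be the prism of Example \ref{prism}, and let $\mathcal N=\ker D^2G(w^T)$. This four-dimensional space is the tangent space of a critical manifold. Taylor expansion at the nearest point of that manifold gives $\D G(w)\cdot\dot w=o(|\D G(w)|)$ for $\dot w\in\mathcal N$, as $w\to w^T$.

For $\phi\in C^1(\S^2)$, define $\ell(\phi)\in\mathcal N^*$ by
$$\ell(\phi)(\dot w)=\sum\dot w_i\cdot\big(\D\phi(u_i)+\phi(u_i)u_i\big).$$
By Lemma \ref{next}, if $RT$ is a limiting shape for $f$, then $|\ell(\log f\circ R)|\le C_0$, where $C_0$ is an absolute constant.

Let $\mathcal H$ be the space of polynomials of a fixed degree, so large that values and gradients at the eight normals of $T$ can be prescribed. For each $R\in SO(3)$, the linear map $\phi\mapsto\ell(\phi\circ R)$ sends $\mathcal H$ onto $\mathcal N^*$. So $\{(\phi,R):\ell(\phi\circ R)=0\}$ is a manifold of dimension $\dim\mathcal H+3-4$, and its projection misses some $\phi\in\mathcal H$. By compactness, $|\ell(\phi\circ R)|\ge c>0$ for all $R$. The function $f=e^{t\phi}$ with $t>C_0/c$ has the required property.
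\end{proof}

\begin{thebibliography}{99}

\bibitem{A00} B. Andrews, \emph{Motion of hypersurfaces by Gauss curvature}, Pacific J. Math. 195 (2000), 1--34.

\bibitem{A03} B. Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. 16 (2003), 443--459.

\bibitem{AR} B. Andrews and D. Rajpal, \emph{Affine boosted Gauss curvature flow}, arXiv:2611.25390.

\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

\bibitem{DWZ} S.-Z. Du, X.-J. Wang and B.-C. Zhu, \emph{Limiting shape of the $L_p$-Minkowski problem}, arXiv:2501.14226.

\bibitem{FT} L. Fejes T\'oth, \emph{The isepiphan problem for $n$-hedra}, Amer. J. Math. 70 (1948), 174--180.

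\bibitem{FHS} Z. Feng, W. Hu and J. Shan, \emph{Multiplicity and bifurcation in the even $L_p$ Minkowski problem}, arXiv:2612.49016.

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010), 167--211.

\bibitem{GLW} Q. Guang, Q.-R. Li and X.-J. Wang, \emph{The $L_p$-Minkowski problem with super-critical exponents}, arXiv:2203.05099.

\bibitem{HLW} Y. He, Q.-R. Li and X.-J. Wang, \emph{Multiple solutions of the $L_p$-Minkowski problem}, Calc. Var. Partial Differential Equations 55 (2016), Art. 117.

\bibitem{Iv} M. N. Ivaki, \emph{Iterations of curvature images}, Mathematika 66 (2020), 640--648.

\bibitem{Iz} I. Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. 178 (2010), 427--444.

\bibitem{Li} L. Lindel\"of, \emph{Propri\'et\'es g\'en\'erales des poly\`edres qui, sous une \'etendue superficielle donn\'ee, renferment le plus grand volume}, Math. Ann. 2 (1870), 150--159.

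\bibitem{Lu} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Mi} H. Minkowski, \emph{Allgemeine Lehrs\"atze \"uber die convexen Polyeder}, Nachr. Ges. Wiss. G\"ottingen (1897), 198--219.

\bibitem{Ra} D. Rajpal, \emph{Uniqueness of $L_p$ Minkowski problem in the supercritical range near the affine exponent}, arXiv:2611.27558.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{WZ} X.-J. Wang and X. Zhu, \emph{K\"ahler--Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004), 87--103.

\end{thebibliography}

\end{document}
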